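# A short proof of the generic diamond lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellström's generic diamond lemma extends Bergman's diamond lemma to complete topological modules, with no assumption that the monomials are independent. We give a short, self-contained proof at full strength. It has one induction, in an elementary lemma on invariant submodules. Applied to the monomials, this lemma gives existence of normal forms. Applied to the relations, it gives uniqueness.

## 1. Introduction

### Previous results

The diamond lemma goes back to Newman [10]. Its linear forms are due to Shirshov [11], Buchberger [3], Bokut [2] and Bergman [1]. Hellström extended Bergman's version to power series algebras [8], and then proved a generic version [9, Theorem 5.11], restated as Theorem 1 below. In that version the monomials may be linearly dependent, their order is only partial, one reduction step may change many monomials, and reduction need only converge.

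To my knowledge, Hellström's is the only previous proof at this generality. It follows Bergman's plan and passes through eleven lemmas in Sections 4–5 of [9]. It introduces sets $\mathrm{Per}_\varepsilon$, $\mathrm{Per}$, $\mathrm{Red}_\varepsilon$ and $\mathrm{Red}$ of elements that reduce well, and shows that they are closed submodules. It constructs a normal form map on $\mathrm{Red}$ and shows that this map is linear and continuous. Two separate inductions then give existence and uniqueness.

There are other proofs in narrower settings. Chenavier and Lucas [6] have a short proof for vector spaces with a basis, in which one chooses a rule for each reducible basis element and extends linearly. Dotsenko and Tamaroff [7] have a homotopical proof for free algebras over a field. Standard bases of power series are treated by Chenavier [4], and for modules by Chenavier, Cluzeau and Musson-Leymarie [5]. These arguments use unique expansion in monomials, which is not available in Theorem 1.

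### What is new

The contribution is a simpler proof of Theorem 1, with the same hypotheses and conclusion. It rests on one observation. Suppose a reduction $s$ moves a monomial $\mu$. Then $s$ sends all reducts of $\mu$ into the closed span of smaller monomials. If ambiguities are resolvable, it also sends all *relations* $\mu-t\mu$ into the closed span of smaller *relations*.

Existence and uniqueness are therefore two instances of one statement, Lemma 2. The proof needs neither the four auxiliary sets nor the normal form map, and uniqueness needs no induction of its own.

Section 2 states the theorem. Section 3 is the entire proof and uses no result from the rewriting literature. Section 4 compares the proof with the original and credits the ingredients it retains. Section 5 gives two by-products, including a version without the countability assumption of [9].

## 2. The theorem

Let $k$ be a unital ring, not necessarily commutative. Let $A$ be a $k$-module that is complete and Hausdorff in the topology for which given submodules $E_1\supseteq E_2\supseteq\cdots$ form a neighbourhood base at $0$. Write $\langle Z\rangle$ for the submodule spanned by $Z$, and $\overline Z$ for the closure of $Z$.

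Let $Y\subseteq A$ be a partially ordered set of *monomials* with $\overline{\langle Y\rangle}=A$. Let $T_1$ be a set of continuous $k$-linear maps $A\to A$, the *simple reductions*. Let $T$ be the monoid they generate, including the identity $1$. Its elements are the *reductions*. Put

$$F=\{a\in A: ta=a\text{ for all }t\in T\},\qquad I=\overline{\sum_{t\in T}(1-t)A}.$$

The elements of $F$ are called *irreducible*. For $\mu\in Y$ put

$$A_\mu=\overline{\langle \nu:\nu<\mu\rangle},\qquad I_\mu=\overline{\langle \nu-s\nu:\nu<\mu,\ s\in T_1\rangle}.$$

All four sets are closed submodules. The following terms are those of [9].

- An element $a$ is *stuck in* a set $N$ if $Ta\subseteq N$.
- It is *persistently reducible* if for every $n$ and $t\in T$ there are $u\in T$ and $b\in F$ such that $uta$ is stuck in $b+E_n$.
- It is *uniquely reducible* if for every $n$ there is at most one coset $b+E_n$, with $b\in F$, in which some element of $Ta$ is stuck.
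- An *ambiguity* is a triple $(s,\mu,s')\in T_1\times Y\times T_1$ with $s\mu\ne\mu$ and $s'\mu\ne\mu$.
- It is *resolvable* if for every $n$ there are $u,u'\in T$ with $us\mu-u's'\mu\in E_n$.
- It is *resolvable relative to the order* if $s\mu-s'\mu\in I_\mu$.

**Theorem 1 (Hellström).** *Assume the following.*

- **(E)** *Equicontinuity: for every $n$ there is an $m$ such that $tE_m\subseteq E_n$ for all $t\in T$.*
- **(C)** *Compatibility: $T\mu\subseteq\{\mu\}\cup A_\mu$ for all $\mu\in Y$.*
- **(D)** *Topological descending chain condition: every infinite strictly descending sequence in $Y$ tends to $0$.*

*Then the following are equivalent.*

- **(a)** *Every ambiguity is resolvable.*
- **(a′)** *Every ambiguity is resolvable relative to the order.*
- **(b)** *Every element of $A$ is persistently and uniquely reducible.*
- **(c)** *$A=F\oplus I$; that is, every element has a unique normal form.*

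To recover the notation of [9], take $A=\overline{\mathcal M}$, $E_n=\overline{B_n}$, $Y=\mathcal Y$ and $T_1=T_1(S)$. Let $k$ be the unital ring of endomorphisms of $A$ generated by the operator set $R$. The "$R$-modules" of [9] are then exactly the $k$-submodules, and the additive maps commuting with $R$ are exactly the $k$-linear maps. Our $F$, $I$, $A_\mu$ and $I_\mu$ are $\mathrm{Irr}(S)$, $\mathcal I(S)$, $\mathrm{DSM}(\mu,P)$ and $\mathrm{DIS}(\mu,P,S)$.

## 3. The proof

We use two elementary facts throughout. A submodule containing an open submodule is both open and closed. A continuous linear map that sends $Z$ into a closed submodule also sends $\overline{\langle Z\rangle}$ into it.

Call a set *stable* if every reduction maps it into itself. The submodule

$$U_n=\{a\in A:Ta\subseteq E_n\}$$

is stable, lies in $E_n$, and is open by (E). So the $U_n$ form a neighbourhood base at $0$.

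Each $A_\mu$ is stable, since $T\nu\subseteq\{\nu\}\cup A_\nu\subseteq A_\mu$ for $\nu<\mu$. Moreover,

$$ta\equiv a\pmod{I_\mu}\qquad\text{for all }a\in A_\mu,\ t\in T.\tag{1}$$

Indeed, for simple $t$ this holds on the monomials $\nu<\mu$ by definition, and hence on $A_\mu$. It passes to products because $A_\mu$ is stable.

### The descent lemma

**Lemma 2.** *Let $W$ be an open stable submodule. For each $\mu\in Y$, let $X_\mu$ be a stable submodule of $\langle T\mu\rangle$ such that*

$$sX_\mu\subseteq W+\sum_{\nu<\mu}X_\nu\qquad\text{for some }s\in T\text{ depending on }\mu.\tag{2}$$

*Then every element of $W+\sum_{\mu\in Y}X_\mu$ is sent into $W$ by some reduction.*

*Proof.* Call a stable submodule *good* if each of its elements is sent into $W$ by some reduction. Let $X,X'$ be good, and let $x\in X$, $x'\in X'$. Choose $t\in T$ with $tx\in W$. Since $tx'\in X'$, we can choose $u\in T$ with $utx'\in W$. Then $ut(x+x')\in W$. Thus finite sums of good submodules are good, and hence so is the sum $G$ of all good submodules. Clearly $W\subseteq G$.

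Suppose that $X_\mu\not\subseteq G$ for some $\mu$. Then $X_\nu\not\subseteq G$ for some $\nu<\mu$, since otherwise (2) would give $sX_\mu\subseteq G$, making $X_\mu$ good. Repeating this yields an infinite strictly descending sequence of monomials $\lambda$ with $X_\lambda\not\subseteq G$. By (D), one such $\lambda$ lies in $W$. But then $X_\lambda\subseteq\langle T\lambda\rangle\subseteq W\subseteq G$, a contradiction. ∎

### Existence of normal forms

We claim that

$$\overline{Ta}\cap F\neq\varnothing\qquad\text{for every }a\in A.\tag{3}$$

Fix $n$, and take

$$W=F+U_n,\qquad X_\mu=\langle T\mu\rangle.$$

If $\mu\in F$, then (2) holds with $s=1$. Otherwise choose $s\in T$ with $s\mu\ne\mu$. By (C) and the stability of $A_\mu$, we have $sT\mu\subseteq\{s\mu\}\cup sA_\mu\subseteq A_\mu$, so $sX_\mu\subseteq A_\mu$. This gives (2), whose right side is closed and contains every $\nu<\mu$. Likewise $W+\sum_\mu X_\mu=A$. By Lemma 2,

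$$\text{every element of }A\text{ is sent into }F+U_n\text{ by some reduction.}\tag{4}$$

Starting from $a_0=a$, choose successively $a_n\in Ta_{n-1}$ and $b_n\in F$ with $a_n\in b_n+U_n$. This coset is stable, so it contains $a_m$ for all $m\ge n$. Hence $(a_n)$ is a Cauchy sequence in $Ta$. Its limit is also the limit of $(b_n)$, and so lies in $F$. This proves (3).

Since $\overline{Ta}\subseteq a+I$, it follows that $A=F+I$.

### The equivalences

**(a) ⇒ (a′).** Let $(s,\mu,s')$ be an ambiguity. Both $s\mu$ and $s'\mu$ lie in $A_\mu$. By (1), $s\mu-s'\mu\equiv us\mu-u's'\mu\pmod{I_\mu}$ for all $u,u'\in T$. So (a) gives $s\mu-s'\mu\in\bigcap_n(I_\mu+E_n)=I_\mu$.

**(a′) ⇒ (c).** It remains to prove that $F\cap I=0$. Fix $n$, and take

$$W=U_n,\qquad X_\mu=\langle\mu-t\mu:t\in T\rangle.$$

Each $X_\mu$ is stable, because $u(\mu-t\mu)=(\mu-ut\mu)-(\mu-u\mu)$.

If $\mu\in F$, then $X_\mu=0$ and (2) is trivial. Otherwise fix a simple reduction $s$ with $s\mu\ne\mu$. Consider a nonzero generator $\mu-t\mu$. Write $t$ as a product of simple reductions, and let $s'$ be the first factor, in order of application, that moves $\mu$. Then $t\mu=us'\mu$ for some $u\in T$, and

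$$s(\mu-t\mu)=(s\mu-s'\mu)+(1-su)s'\mu.\tag{5}$$

The first summand lies in $I_\mu$ by (a′). The second lies in $I_\mu$ by (1), since $s'\mu\in A_\mu$. Thus $sX_\mu\subseteq I_\mu$. This gives (2), whose right side is closed and contains the generators of $I_\mu$.

Each map $1-t$ sends $Y$, and hence $A$, into the closed submodule $W+\sum_\mu X_\mu$. This submodule therefore contains $I$. By Lemma 2,

$$\text{every element of }I\text{ is sent into }U_n\text{ by some reduction.}\tag{6}$$

Reductions fix the elements of $F$, so $F\cap I\subseteq\bigcap_nU_n=0$.

**(c) ⇒ (b).** Given $a\in A$, let $b$ be the unique element of $F\cap(a+I)$. For each $t\in T$, the set $\overline{Tta}$ lies in $a+I$ and meets $F$ by (3). Hence $b\in\overline{Tta}$.

So for each $n$ some $uta$ lies in $b+U_n$, and is therefore stuck in $b+E_n$. This is persistent reducibility. If $ta$ is stuck in a coset $b'+E_n$, then this closed set contains $\overline{Tta}$, hence contains $b$, and so equals $b+E_n$. This is unique reducibility.

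**(b) ⇒ (a).** Let $(s,\mu,s')$ be an ambiguity and fix $n$. By persistent reducibility of $\mu$, there are $u,u'\in T$ and $b,b'\in F$ such that $us\mu$ is stuck in $b+E_n$ and $u's'\mu$ is stuck in $b'+E_n$. By unique reducibility the two cosets coincide. Hence $us\mu-u's'\mu\in E_n$.

This proves Theorem 1. ∎

## 4. Comparison and credit

The table shows what replaces each of the eleven lemmas of the original proof.

| Lemmas of [9] | Their role | Replacement here |
|---|---|---|
| 4.3, 5.2, 5.5 | Module structure of $\mathrm{Per}_\varepsilon$; induction for existence | Lemma 2 and its first application |
| 4.5, 5.8 | Module structure of $\mathrm{Red}_\varepsilon$; induction for uniqueness | Identity (5) and Lemma 2 again |
| 4.7 | The normal form map | Not needed |
| 4.9 | Closedness of the four sets; continuity of the map | Not needed, as $W$ is open and stable |
| 4.2, 4.10 | Limits; equivalence of (b) and (c) | The Cauchy sequence for (3); (c) ⇒ (b) |
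| 5.4, 5.10 | Compatibility; relative resolvability | Stability of $A_\mu$ and (1); (a) ⇒ (a′) |

The main saving is in the second and third rows. The original proof compares the approximate normal forms reached by different reductions, and must show that their agreement survives sums, scalars and limits. Here the only property carried through the induction is that *some* reduction sends an element into a fixed submodule.

Several ingredients are inherited. Reducing a sum by treating one summand and then the image of the other is a device of Bergman [1], also used throughout [9]. The use of (D), the Cauchy sequence, the choice of the first factor that moves $\mu$, and the implications (b) ⇒ (a) ⇒ (a′) follow [9]. Statement (6) is a topological form of the familiar property that a Gröbner basis reduces every element of its ideal to zero. An induction over relations, using a normal form projector built from a basis, appears in [6]. Forming invariant neighbourhoods for an equicontinuous monoid is standard.

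## 5. Two by-products

Neither result is needed for Theorem 1. The first is [9, Theorem 5.6], proved there by a further induction.

**Corollary 3.** *Under (E), (C) and (D), we have $F=\overline{\langle Y\cap F\rangle}$.*

*Proof.* Put $F_0=\overline{\langle Y\cap F\rangle}\subseteq F$. The proof of (3) uses only that $F$ is a closed submodule, is fixed pointwise by $T$, and contains all irreducible monomials. So (3) also holds with $F_0$ in place of $F$. For $a\in F$ we have $\overline{Ta}=\{a\}$, and therefore $a\in F_0$. ∎

After his Lemma 4.2, Hellström suggests that allowing an uncountable neighbourhood base would probably require something stronger than finite compositions of simple reductions. In fact finite compositions suffice, provided the direct sum in (c) is read topologically.

**Theorem 4.** *In Section 2, replace the sequence $(E_n)$ throughout by an arbitrary neighbourhood base at $0$ consisting of submodules, with $A$ still complete and Hausdorff. Under (E), (C) and (D), each of (a), (a′) and (b) is equivalent to the following.*

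- **(c′)** *$A=F\oplus I$, and the projection $\pi\colon A\to F$ along $I$ is continuous.*

*Proof.* Countability entered Section 3 only in the deduction of (3) from (4). So the open stable submodules $U$ still form a base at $0$, statement (4) holds for each such $U$, and (a′) implies (6) for each such $U$. The proofs of (b) ⇒ (a) ⇒ (a′) are unchanged.

Assume (a′). Suppose $b=x+v$ with $b\in F$, $x\in I$ and $v\in U$. By (6), choose $t\in T$ with $tx\in U$. Then $b=tb=tx+tv\in U$. Thus

$$F\cap(I+U)\subseteq U,\tag{7}$$

and in particular $F\cap I=0$. Given $a\in A$, use (4) to choose $b_U\in F\cap(a+I+U)$ for each $U$. By (7), $b_V-b_U\in U$ whenever $V\subseteq U$. So $(b_U)$ is a Cauchy net. Its limit $b\in F$ satisfies $a-b\in\bigcap_U(I+U)=I$. Hence $A=F\oplus I$. Finally $\pi U\subseteq F\cap(I+U)\subseteq U$, so (c′) holds.

Assume (c′). Given $a$ and $U$, use (4) to choose $t\in T$ with $ta\in F+U$. Since $\pi ta=\pi a$, we have

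$$ta-\pi a=(1-\pi)ta\in(1-\pi)U.$$

As $U$ is arbitrary and $1-\pi$ is continuous, $\pi a\in\overline{Ta}$. Thus (3) holds, and the proof of (c) ⇒ (b) applies unchanged. ∎

For a countable base, Theorems 1 and 4 show that (c) and (c′) are equivalent. For an uncountable base, we do not claim that (c) alone implies the other conditions.
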